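\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\rdd{\mathbb{R}^{2d}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\kp{\kappa_p}
\numberwithin{equation}{section}

\begin{document}

\title[The norm of localization operators: a short proof]
{A short proof of the sharp norm bounds for time-frequency localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 30H20, 49R05, 81S30}
\keywords{Short-time Fourier transform, localization operator, Fock space,
uncertainty principle}

\begin{abstract}
Nicola and Tilli found the largest possible norm of a time-frequency
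localization operator with Gaussian window, when the weight is subject to an
$L^p$ and an $L^\infty$ bound. The optimal weights are Gaussians, truncated
Gaussians, or multiples of the characteristic function of a ball.

We give a short, self-contained proof of their theorem, in every dimension and
with all cases of equality. The main step is a maximization among polynomials
of bounded degree, where one integration by parts shows that every maximizer is
constant. The Faber--Krahn inequality for the short-time Fourier transform is
obtained as a consequence. No isoperimetric inequality, rearrangement or
concentration-compactness argument is needed.
\end{abstract}
\maketitle

\section{Introduction}

One way to quantify the uncertainty principle is to ask how much of a signal
can pass through a time-frequency filter of prescribed size. For the Gaussian
window the exact answer was found by Nicola and Tilli \cite{NT}. The purpose of
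this note is to prove it by elementary means.

For $z=(x,\omega)\in\rdd$ consider the Gaussian
\[
\varphi_z(y)=2^{d/4}e^{2\pi i y\cdot\omega}e^{-\pi|y-x|^2},\qquad y\in\bR^d,
\]
which is a unit vector of $L^2(\bR^d)$. The short-time Fourier transform of
$f\in L^2(\bR^d)$ is $\cV f(z)=\langle f,\varphi_z\rangle$. Following
Daubechies \cite{Dau}, one associates with a complex weight $F\in L^p(\rdd)$
the \emph{localization operator} $L_F$ on $L^2(\bR^d)$, given by
\[
\langle L_Ff,g\rangle=\int_{\rdd}F\,\cV f\,\overline{\cV g}\,dz .
\]
The problem is to maximize the operator norm $\|L_F\|$ under the constraints
\begin{equation}\label{constraints}
\|F\|_{L^\infty}\le A,\qquad \|F\|_{L^p}\le B.
\end{equation}
We always take $1\le p<\infty$, $0<A\le\infty$ and $0<B<\infty$, with
$A<\infty$ if $p=1$. When $A=\infty$ the first constraint is void and $B/A=0$.
We set $\kp=(p-1)/p$, and identify weights that agree almost everywhere.

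In dimension one the answer is fully explicit. The general statement is in
Section \ref{sec mult}.

\begin{theorem}[Nicola--Tilli]\label{thm1}
Let $d=1$, and define a constant $C$ and a weight $W$ as follows.
\begin{itemize}
\item[(i)] If $p=1$, let $C=A(1-e^{-B/A})$ and $W=A\chi_D$, where $D$ is the
open disc of area $B/A$ centered at the origin.
\item[(ii)] If $p>1$ and $(B/A)^p\le\kp$, let $C=\kp^{\kp}B$ and
$W(z)=\kp^{-1/p}Be^{-\frac{\pi}{p-1}|z|^2}$.
\item[(iii)] If $p>1$ and $(B/A)^p>\kp$, let
$\lambda=Ae^{(B/A)^p/(p-1)-1/p}$ and
\[
C=A\Big(1-\frac{e^{\kp-(B/A)^p}}{p}\Big),\qquad
W(z)=\min\{\lambda e^{-\frac{\pi}{p-1}|z|^2},A\}.
\]
\end{itemize}
Then, for every $F$ satisfying \eqref{constraints}:
\begin{itemize}
\item[(a)] $\|L_F\|\le C$.
\item[(b)] $\|L_F\|=C$ if and only if $F=e^{i\theta}W(\cdot-z_0)$ for some
$\theta\in\bR$ and $z_0\in\rdd$. In this case $\|F\|_{L^p}=B$.
\item[(c)] For $F$ as in {\rm(b)}, two unit vectors $f,g\in L^2(\bR^d)$ satisfy
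$|\langle L_Ff,g\rangle|=\|L_F\|$ if and only if each of them is a unimodular
multiple of $\varphi_{z_0}$.
\end{itemize}
\end{theorem}

The bound in case (ii) is dual to Lieb's inequality \cite{Lieb}, and the bound
in case (i) is due to Galbis \cite{Gal} for real radial weights. The proof in
\cite{NT} has two parts. The first is the Faber--Krahn inequality of
\cite{FK}, which comes from a differential inequality based on the coarea
formula and the isoperimetric inequality. The second is a constrained
variational problem for the distribution function of $|F|$, solved through
Helly's theorem, a rearrangement, an Euler--Lagrange equation and an analysis
of the free endpoint.

We replace the second part by the pointwise inequality \eqref{young}, a form of
Young's inequality. This reduces the theorem to the fact that the functions
$\varphi_z$ maximize
\begin{equation}\label{hinge}
\int_{\rdd}\big(|\cV f|^2-t\big)_+\,dz,\qquad \|f\|_{L^2}=1 .
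\end{equation}
That fact is known: it is an instance of the generalized Wehrl inequality of
Lieb and Solovej \cite{LS}, whose equality cases were obtained in
\cite{Fra,KNOT} by the isoperimetric method. The passage from such convex
functionals to concentration on sets is also known; see
\cite[Section 5]{Fra} and \cite{Abr}. Since the whole difficulty lies in
maximizing \eqref{hinge}, we do this from scratch. The proof occupies Section
\ref{sec var}, and is the main contribution of this note.

The closest earlier work is by Ramos \cite[Sections 6 and 7]{Ram}, who proved
the Faber--Krahn inequality for $d=1$ without isoperimetry, and also classified
the locally optimal sets. He showed that the first eigenvalue of an optimal set
is simple and that, in the Fock space, the derivative of a first eigenfunction
is again a first eigenfunction. We use the same mechanism, and the credit for
it is his. His proof obtains an optimal set from a concentration-compactness
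profile decomposition, establishes the regularity of its boundary, and uses the
Gauss--Green formula and the maximum principle. Three observations allow us to
omit these steps, and to treat all dimensions at once.
\begin{itemize}
\item The argument can be run among polynomials of degree at most $N$, because
the eigenvalue equation for $h$ only has to be tested against
$z_j\partial_jh$, whose degree does not exceed that of $h$. In this space the
existence of a maximizer is obvious.
\item The integrand in \eqref{hinge} is itself a Lipschitz cutoff for the
relevant set. Integrating by parts with it produces no boundary term and
requires no information on the boundary.
\item For the functional \eqref{hinge} it is immediate that a first
eigenfunction has no zeros in that set, so the eigenspace is a line.
\end{itemize}
We also mention the work of Zhang \cite{Zha}, where a different
finite-dimensional argument, based on second variations, gives Wehrl-type
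inequalities for powers and for the entropy on compact semisimple groups.

Apart from basic real analysis, we only use textbook properties of the Bargmann
transform and the compactness of $L_F$, all recalled in Section \ref{sec mult}.
The companion result of \cite{NT} on wavelet localization operators is not
considered here.

\section{The result in arbitrary dimension}\label{sec mult}

Let
\[
U(z)=e^{-\pi|z|^2},\qquad G(s)=\int_0^se^{-(d!\,v)^{1/d}}\,dv .
\]
A ball of radius $r$ in $\rdd$ has volume $v=(\pi r^2)^d/d!$. Hence
\begin{equation}\label{ball}
\int_DU\,dz=G(|D|)\qquad\text{for every ball $D$ centered at the origin.}
\end{equation}
The following is the main result of \cite{NT} (Theorem 2.1 there).

\begin{theorem}[Nicola--Tilli]\label{thm2}
Conclusions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thm1} hold for
every $d\ge1$ and every $F$ satisfying \eqref{constraints}, with the following
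$C$ and $W$.
\begin{itemize}
\item[(i)] If $p=1$, then $C=A\,G(B/A)$ and $W=A\chi_D$, where $D\subset\rdd$
is the open ball of volume $B/A$ centered at the origin.
\item[(ii)] If $p>1$ and $(B/A)^p\le\kp^d$, then $C=\kp^{d\kp}B$ and
$W=\lambda U^{1/(p-1)}$, where $\lambda=\kp^{-d/p}B$.
\item[(iii)] If $p>1$ and $(B/A)^p>\kp^d$, then
\[
C=\int_0^AG(\mu_\lambda(s))\,ds,\qquad W=\min\{\lambda U^{1/(p-1)},A\},
\]
where $\mu_\lambda(s)=\big((p-1)\log(\lambda/s)\big)^d/d!$, and $\lambda$ is the
only number in $(A,\infty)$ with $p\int_0^As^{p-1}\mu_\lambda(s)\,ds=B^p$.
\end{itemize}
\end{theorem}

In Section \ref{sec proof} we deduce it from the next statement, which is proved
in Section \ref{sec var}.

\begin{theorem}\label{thm3}
For every unit vector $f\in L^2(\bR^d)$ and every $t>0$,
\begin{equation}\label{key}
\int_{\rdd}\big(|\cV f|^2-t\big)_+\,dz\le\int_{\rdd}(U-t)_+\,dz .
\end{equation}
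If equality holds for some $t\in(0,1)$, then $f=c\,\varphi_{z_0}$ with $|c|=1$
and $z_0\in\rdd$.
\end{theorem}

Let us list the standard facts that we need. A Gaussian integral gives
\begin{equation}\label{gauss}
|\cV\varphi_{z_0}|^2=U(\cdot-z_0).
\end{equation}
If $F\in L^p(\rdd)$ with $1\le p<\infty$, then $L_F$ is compact \cite{Won}, so
$\|L_F\|=|\langle L_Ff,g\rangle|$ for some unit vectors $f,g$. This is used
only for the cases of equality.

We identify $(x,\omega)\in\rdd$ with $z=x-i\omega\in\bC^d$. For an entire
function $h=\sum_\alpha a_\alpha z^\alpha$, put $u_h=|h|^2U$. Integration in
polar coordinates gives
\begin{equation}\label{norm}
\|h\|^2:=\int_{\bC^d}u_h\,dz
=\sum_\alpha|a_\alpha|^2\frac{\alpha!}{\pi^{|\alpha|}}\in[0,\infty].
\end{equation}
The Fock space $\cF$ consists of the entire functions with $\|h\|<\infty$, with
inner product $\langle h,g\rangle=\int h\bar g\,U\,dz$. The monomials are an
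orthogonal basis of $\cF$, and $u_h\le\|h\|^2$ pointwise. Approximating
$h\in\cF$ by polynomials, one sees from this bound that $u_h$ vanishes at
infinity. Finally, the Bargmann transform is a unitary map
$\cB:L^2(\bR^d)\to\cF$ such that
\begin{equation}\label{barg}
|\cV f|^2=u_{\cB f}.
\end{equation}
For these properties of $\cF$ and $\cB$, see \cite[Section 3.4]{Gro}.

\section{A variational problem for polynomials}\label{sec var}

Fix $t\in(0,1)$ and define
\[
J(h)=\int_{\bC^d}(u_h-t)_+\,dz,\qquad h\in\cF.
\]
This functional is continuous, because
\[
|J(h)-J(g)|\le\|u_h-u_g\|_{L^1}\le\|h-g\|\,(\|h\|+\|g\|).
\]
Let $\cP_N\subset\cF$ be the space of polynomials of total degree at most $N$,
and let $\partial_j=\partial/\partial z_j$ denote the Wirtinger derivative.

\begin{proposition}\label{prop}
Let $X=\cP_N$ or $X=\cF$. If $h$ maximizes $J$ on the unit sphere of $X$, then
$h(z)=h(0)e^{a\cdot z}$ for some $a\in\bC^d$.
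\end{proposition}

\begin{proof}
The set $\Omega=\{u_h>t\}$ is open and bounded. It is nonempty, since
$J(h)\ge J(1)>0$. Write
\[
\langle g_1,g_2\rangle_\Omega=\int_\Omega g_1\overline{g_2}\,U\,dz,\qquad
\Lambda=\langle h,h\rangle_\Omega>0,
\]
and let
\[
E=\{g\in X:\ \langle g,g\rangle_\Omega=\Lambda\|g\|^2\}.
\]
We shall prove that $E=\bC h$ and that $\partial_jh\in E$ for each $j$. Then
$\partial_jh=a_jh$ with $a_j\in\bC$, so $he^{-a\cdot z}$ is constant, as
claimed.

\smallskip
\emph{Step 1: $E=\bC h$.} For every unit vector $g\in X$,
\begin{equation}\label{chain}
\int_\Omega(u_g-t)\,dz\le J(g)\le J(h)=\int_\Omega(u_h-t)\,dz,
\end{equation}
so $\langle g,g\rangle_\Omega\le\Lambda$. Thus the Hermitian form
$\Lambda\langle\cdot,\cdot\rangle-\langle\cdot,\cdot\rangle_\Omega$ is positive
semidefinite on $X$, and by the Cauchy--Schwarz inequality its kernel is $E$.
In particular $E$ is a linear space and, since $h\in E$,
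\begin{equation}\label{euler}
\langle h,g\rangle_\Omega=\Lambda\langle h,g\rangle\qquad\forall g\in X.
\end{equation}
For a unit vector $g\in E$ the two ends of \eqref{chain} coincide. Equality in
the first inequality forces $u_g\ge t$ almost everywhere in $\Omega$, hence
everywhere in $\Omega$ by continuity. Evaluation at a point of $\Omega$ is
therefore an injective linear map $E\to\bC$, and $E=\bC h$.

\smallskip
\emph{Step 2: $\partial_jh\in E$.} Let $g$ be a polynomial. Since $h$ has no
zeros on the compact set $\overline\Omega$, the function
\[
\psi=(u_h-t)_+\,\overline{g/h}\qquad(\psi=0\text{ outside }\Omega)
\]
is Lipschitz with compact support, so $\int\partial_j\psi\,dz=0$. The factor
$\overline{g/h}$ is antiholomorphic near $\overline\Omega$, so $\partial_j$
annihilates it. By the chain rule for the positive part \cite[Lemma 7.6]{GT},
\[
\partial_j(u_h-t)_+=\chi_\Omega\,\partial_ju_h
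=\chi_\Omega\,(\partial_jh-\pi\bar z_jh)\,\bar h\,U\qquad\text{a.e.}
\]
Hence $\partial_j\psi=\chi_\Omega(\partial_jh-\pi\bar z_jh)\,\bar g\,U$, and we
obtain
\begin{equation}\label{parts}
\langle\partial_jh,g\rangle_\Omega=\langle h,\pi z_jg\rangle_\Omega .
\end{equation}

Now write $\partial_jh=\sum_\alpha b_\alpha z^\alpha$ and let
$g_n=\sum_{|\alpha|\le n}b_\alpha z^\alpha$. Observe that $z_jg_n\in X$: when
$X=\cP_N$, this is because differentiation lowers the degree. The coefficient
of $z_jz^\alpha$ in $h$ is $b_\alpha/(\alpha_j+1)$, so \eqref{norm} gives
$\langle h,\pi z_jz^\alpha\rangle=b_\alpha\|z^\alpha\|^2$. Therefore, by
\eqref{parts} and \eqref{euler},
\[
\langle\partial_jh,g_n\rangle_\Omega=\langle h,\pi z_jg_n\rangle_\Omega
=\Lambda\langle h,\pi z_jg_n\rangle=\Lambda\|g_n\|^2 .
\]
As $n\to\infty$, we have $g_n\to\partial_jh$ uniformly on the bounded set
$\Omega$, and $\|g_n\|\uparrow\|\partial_jh\|$ by \eqref{norm}. Thus
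$\Lambda\|\partial_jh\|^2=\langle\partial_jh,\partial_jh\rangle_\Omega<\infty$.
It follows that $\partial_jh$ belongs to $X$, and to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $t\ge1$ both sides of \eqref{key} vanish, so let $0<t<1$. The unit sphere of
$\cP_N$ is compact, hence $J$ has a maximizer on it. By Proposition \ref{prop}
this polynomial is an exponential, and so it is a unimodular constant. Thus
$J(h)\le J(1)$ for every polynomial of norm one and, by density, for every unit
vector $h\in\cF$. Taking $h=\cB f$ and using \eqref{barg}, we get \eqref{key}.

If equality holds, then $h=\cB f$ maximizes $J$ on the unit sphere of $\cF$, and
Proposition \ref{prop} gives $h(z)=h(0)e^{\pi\bar z_0\cdot z}$ for some $z_0$.
So $u_h$ is a multiple of $U(\cdot-z_0)$, and the two functions are equal
because both have integral one. In particular
$|\langle f,\varphi_{z_0}\rangle|^2=u_h(z_0)=1$, whence $f=c\,\varphi_{z_0}$
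with $|c|=1$.
\end{proof}

\section{Proof of the main result}\label{sec proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm1}]
\emph{Step 1: the constants.} We first check that the weight $W$ of Theorem
\ref{thm2} is well defined, and that
\begin{equation}\label{W}
0\le W\le A,\qquad\|W\|_{L^p}=B,\qquad\int_{\rdd}WU\,dz=C.
\end{equation}
For $p=1$ this follows from \eqref{ball}. For $p>1$ and $\lambda>0$, let
$W_\lambda=\min\{\lambda U^{1/(p-1)},A\}$. The function
$\lambda\mapsto\|W_\lambda\|_{L^p}^p$ is continuous, strictly increasing and
unbounded. It equals $\lambda^p\kp^d$ for $\lambda\le A$, since
$\int U^{p/(p-1)}dz=\kp^d$. So it takes the value $B^p$ at exactly one
$\lambda$, and $\lambda\le A$ precisely in case (ii). In that case
$\lambda=\kp^{-d/p}B$ and $\int W_\lambda U\,dz=\lambda\kp^d=\kp^{d\kp}B$. If
instead $\lambda>A$, then for $0<s<A$ the set $\{W_\lambda>s\}$ is the centered
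ball of volume $\mu_\lambda(s)$. By Fubini's theorem and \eqref{ball},
\begin{equation}\label{layer}
\|W_\lambda\|_{L^p}^p=p\int_0^As^{p-1}\mu_\lambda(s)\,ds,\qquad
\int_{\rdd} W_\lambda U\,dz=\int_0^AG(\mu_\lambda(s))\,ds,
\end{equation}
which gives \eqref{W} in case (iii).

When $d=1$ we have $G(s)=1-e^{-s}$, and in case (iii) the identities
\eqref{layer} read
\[
(B/A)^p=(p-1)\log(\lambda/A)+\kp,\qquad
C=A\Big(1-\frac{(A/\lambda)^{p-1}}{p}\Big).
\]
These are the values of $\lambda$ and $C$ in Theorem \ref{thm1}, which is
therefore the case $d=1$ of Theorem \ref{thm2}.

\smallskip
\emph{Step 2: the weighted energy.} Let $F$ satisfy \eqref{constraints}, let
$f$ be a unit vector, and put $u=|\cV f|^2$. We claim that
\begin{equation}\label{energy}
\int_{\rdd}|F|\,u\,dz\le C,
\end{equation}
and that equality implies $f=c\,\varphi_{z_0}$ and $|F|=W(\cdot-z_0)$, with
$|c|=1$ and $z_0\in\rdd$.

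If $p>1$ let $\sigma=\lambda^{1-p}$, and if $p=1$ let $\sigma\in(0,1)$ be the
value of $U$ on $\partial D$. Since $|F|\le A$, at almost every point we have
\begin{equation}\label{young}
|F|\,u-\frac\sigma p|F|^p=\int_0^{|F|}(u-\sigma s^{p-1})\,ds
\le\int_0^A(u-\sigma s^{p-1})_+\,ds .
\end{equation}
For $p>1$, equality means that $|F|=\min\{\lambda u^{1/(p-1)},A\}$. For $p=1$,
it means that $|F|=A$ where $u>\sigma$ and $F=0$ where $u<\sigma$. In
particular:
\begin{equation}\label{eqcase}
\begin{gathered}
\text{if $u=U(\cdot-z_0)$, then \eqref{young} is an equality a.e.}\\
\text{if and only if $|F|=W(\cdot-z_0)$.}
\end{gathered}
\end{equation}
Integrating \eqref{young} and applying Theorem \ref{thm3} with
$t=\sigma s^{p-1}$, we find
\begin{equation}\label{main}
\begin{aligned}
\int_{\rdd}|F|\,u\,dz-\frac\sigma p\|F\|_{L^p}^p
&\le\int_0^A\!\int_{\rdd}(u-\sigma s^{p-1})_+\,dz\,ds\\
&\le\int_0^A\!\int_{\rdd}(U-\sigma s^{p-1})_+\,dz\,ds
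=C-\frac\sigma pB^p .
\end{aligned}
\end{equation}
The last equality follows from \eqref{W} and from \eqref{eqcase} with $u=U$ and
$F=W$. Since $\|F\|_{L^p}\le B$, this proves \eqref{energy}.

If \eqref{energy} is an equality, then so are both inequalities in
\eqref{main}. By the second one, \eqref{key} is an equality at
$t=\sigma s^{p-1}$ for almost every $s\in(0,A)$. For small $s$ this $t$ lies in
$(0,1)$, so $f=c\,\varphi_{z_0}$ by Theorem \ref{thm3}, and $u=U(\cdot-z_0)$ by
\eqref{gauss}. The first one, together with \eqref{eqcase}, then gives
$|F|=W(\cdot-z_0)$.

\smallskip
\emph{Step 3: the operator norm.} For unit vectors $f,g$, we have by
\eqref{energy}
\begin{equation}\label{polar}
|\langle L_Ff,g\rangle|\le\frac12\int_{\rdd}|F|\,|\cV f|^2dz
+\frac12\int_{\rdd}|F|\,|\cV g|^2dz\le C,
\end{equation}
which proves (a).

Suppose that $\|L_F\|=C$, and let $f,g$ be any unit vectors with
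$|\langle L_Ff,g\rangle|=C$. Such vectors exist because $L_F$ is compact. Both
integrals in \eqref{polar} then equal $C$, so Step 2 gives
\[
f=c\,\varphi_{z_0},\qquad g=c'\varphi_{z_1},\qquad
|F|=W(\cdot-z_0)=W(\cdot-z_1),
\]
with $|c|=|c'|=1$. For small $s>0$ the set $\{|F|>s\}$ is, up to a null set, a
ball centered both at $z_0$ and at $z_1$. Hence $z_0=z_1$, and this point
depends only on $F$. By \eqref{gauss} and \eqref{W},
\[
\Big|\int_{\rdd}F\,U(\cdot-z_0)\,dz\Big|=|\langle L_Ff,g\rangle|=C
=\int_{\rdd}|F|\,U(\cdot-z_0)\,dz .
\]
Since $U>0$, the phase of $F$ is constant, that is,
$F=e^{i\theta}W(\cdot-z_0)$.

Conversely, if $F=e^{i\theta}W(\cdot-z_0)$ and $f,g$ are unimodular multiples of
$\varphi_{z_0}$, then \eqref{gauss} and \eqref{W} give
$|\langle L_Ff,g\rangle|=C$ and $\|F\|_{L^p}=B$. This completes the proof of (b)
and (c).
\end{proof}

\begin{remark}
Let $\Omega\subset\rdd$ have finite positive measure. Case (i), with
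$F=\chi_\Omega$, $A=1$ and $B=|\Omega|$, says that
$\int_\Omega|\cV f|^2dz\le G(|\Omega|)$ for every unit vector $f$. Equality holds
exactly when $\Omega$ is a ball up to a null set, and $f$ is a unimodular
multiple of $\varphi_{z_0}$, where $z_0$ is its center. This is the Faber--Krahn
inequality of \cite{FK}, on which the original proof of Theorem \ref{thm2} was
based.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abr} L.~D. Abreu, \emph{The isoperimetric inequality for the Ky Fan
norm}, arXiv:2607.28376 (2026).

\bibitem{Dau} I. Daubechies, \emph{Time-frequency localization operators: a
geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988),
605--612.

\bibitem{Fra} R.~L. Frank, \emph{Sharp inequalities for coherent states and
their optimizers}, Adv. Nonlinear Stud. \textbf{23} (2023), Paper No. 20220050.

\bibitem{Gal} A. Galbis, \emph{Norm estimates for selfadjoint Toeplitz operators
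on the Fock space}, Complex Anal. Oper. Theory \textbf{16} (2022), Paper No. 15.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{KNOT} A. Kulikov, F. Nicola, J. Ortega-Cerd\`a and P. Tilli,
\emph{A monotonicity theorem for subharmonic functions on manifolds},
arXiv:2212.14008 (2022).

\bibitem{Lieb} E.~H. Lieb, \emph{Proof of an entropy conjecture of Wehrl}, Comm.
Math. Phys. \textbf{62} (1978), 35--41.

\bibitem{LS} E.~H. Lieb and J.~P. Solovej, \emph{Proof of an entropy conjecture
for Bloch coherent spin states and its generalizations}, Acta Math.
\textbf{212} (2014), 379--398.

\bibitem{FK} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the
short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

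\bibitem{NT} F. Nicola and P. Tilli, \emph{The norm of time-frequency and
wavelet localization operators}, Trans. Amer. Math. Soc. \textbf{376} (2023),
7353--7375; arXiv:2207.08624.

\bibitem{Ram} J.~P.~G. Ramos, \emph{Eigenfunctions, free boundaries, and
time-frequency localization}, arXiv:2607.21590 (2026).

\bibitem{Won} M.~W. Wong, \emph{Wavelet Transforms and Localization Operators},
Oper. Theory Adv. Appl. \textbf{136}, Birkh\"auser, Basel, 2002.

\bibitem{Zha} H. Zhang, \emph{Wehrl-type entropy problem for compact connected
semisimple Lie groups}, arXiv:2609.18919 (2026).

\end{thebibliography}

\end{document}
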